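# Cavity cooling without the Lamb-Dicke approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cooling rate and the final phonon number of a trapped particle in an optical cavity are usually calculated by expanding the photon recoil in the Lamb-Dicke parameter $\eta$. It has remained open whether the neglected terms change the state reached at long times. Here we analyse the master equation without this expansion. For every $\eta$, every coupling strength and every red detuning, we prove that all initial states converge to a unique stationary state. The Lamb-Dicke cooling curve is shown to hold uniformly in time as $\eta\to0$, and we obtain the complete $\eta^2$ correction to the stationary phonon number, with a remainder of order $\eta^4$. We also derive the nonlinear cooling law of a hot particle, whose cooling time grows as the power $3/2$ of its initial phonon number.

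## I. Introduction

Cavity cooling removes motional energy by scattering laser light into a leaky resonator, and therefore does not need a closed optical transition. It has been demonstrated with a single ion [1], with levitated nanoparticles [2] and with atom arrays [3].

For trapped particles, the theory was developed by Cirac *et al.* [4], Vuletić *et al.* [5], and Zippilli and Morigi [6]. Blake, Kurcz and Beige [7] treated a particle which moves along a single laser beam orthogonal to the cavity axis. We use their model. Its parameters are the phonon frequency $\nu$, the cavity decay rate $\kappa$, the Lamb-Dicke parameter $\eta$, and an effective coupling $g$ and detuning $\delta$ (called $g_{\rm eff}$ and $\delta_{\rm eff}$ in Ref. [7]). Define
$$
r_k=(\delta+k\nu)^2+\tfrac14\kappa^2,\qquad W_k=\frac{\kappa g^2}{r_k},\qquad n_0=\frac{g^2}{r_0}.
$$
In the Lamb-Dicke approximation, the stationary phonon number and the cooling rate are [7]
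$$
m_{\rm LD}=\frac{\kappa^2+4(\nu-\delta)^2}{16\nu\delta},\qquad \gamma=\eta^2(W_{-1}-W_1).
$$

Reference [7] ends with a warning: higher orders in $\eta$ might eventually produce a very different state, and even the existence of a stationary state should not be assumed. The same authors later kept terms of order $\eta^2$ in a truncated set of 25 rate equations [8]. They recovered $m_{\rm LD}$ and $\gamma$, and concluded that more precise calculations are needed for weak confinement and strong coupling.

Outside the Lamb-Dicke regime, laser and cavity cooling have been described by rate equations and semiclassical models [9–13]. Bessel-function cooling laws are familiar from such treatments and from classical optomechanics [14]. The semiclassical power $3/2$ for Doppler cooling appears in Ref. [11]. Rigorous convergence results exist for oscillators which a lossy mode drives into dark states [15], but the present model has no dark state.

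Unlike Refs. [4–13], we control all orders in $\eta$ and $g$ in the quantum master equation. Let $M$ be the phonon number operator, and let $\kappa,\nu,\eta>0$ and $g\neq0$. We prove three results.

**Result 1 (stability).** If $\delta>0$, there is exactly one stationary state, and every initial state converges to it in trace norm. Call a state *regular* if all moments of its phonon and photon numbers are finite. For a regular initial state, each $\langle M^p\rangle_t$ converges to its stationary value and is bounded uniformly in $t\ge0$ and $\eta\le\eta_0$, for any fixed $\eta_0$. If $\delta<0$, no stationary state exists.

**Result 2 (final phonon number).** Fix $\kappa,\nu,g$, $\delta>0$ and a regular initial state. As $\eta\to0$,
$$
\sup_{t\ge0}\Big|\langle M\rangle_t-m_{\rm LD}-e^{-\gamma t}\big(\langle M\rangle_0-m_{\rm LD}\big)\Big|=O(\eta). \tag{1}
$$
The exact stationary phonon number is $m^{\rm ss}=m_{\rm LD}+\eta^2m_1+O(\eta^4)$, where
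$$
m_1=\frac{r_1r_{-1}\,(12\nu^2+3\kappa^2-4\delta^2)}{32\,\delta^2\,r_2r_{-2}}+\frac{n_0}{2}+\frac{\kappa^2n_0^2}{\nu^2}. \tag{2}
$$

**Result 3 (hot particles).** Let $\delta>0$, and start with $m_0$ phonons and an empty cavity. Put
$$
z=\eta\sqrt{4M+2},\qquad \Lambda(z)=\sum_{k\ge1}k\,(W_{-k}-W_k)\,J_k(z)^2. \tag{3}
$$

(a) Let $\eta\to0$ with the initial value of $z$ and $\theta=\eta^2t$ fixed. Then $z$ converges in probability to the solution of $dz/d\theta=-2\Lambda(z)/z$.

(b) Let $m_0\to\infty$ with $\eta$ and $\theta=t/m_0^{3/2}$ fixed. With probability tending to one,
$$
1-\frac{3a_>\theta}{4\eta}-o(1)\le\Big(\frac{M}{m_0}\Big)^{3/2}\le\max\Big(1-\frac{3a_<\theta}{4\eta},0\Big)+o(1), \tag{4}
$$
where $a_<$ and $a_>$ are the smaller and the larger of the positive numbers
$$
a_\pm=\frac{g^2}{\nu^2}\,\frac{2\delta\sinh(\pi\kappa/2\nu)\pm\kappa\sin(\pi\delta/\nu)}{\cosh(\pi\kappa/2\nu)\pm\cos(\pi\delta/\nu)}. \tag{5}
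$$

The idea behind the proofs is that a fast particle sweeps through the cavity resonance too quickly to fill the cavity. The cavity can therefore be eliminated when $\eta$ is small and also when the phonon number is large. One error estimate covers both cases.

Section II presents the model and the estimates needed for this elimination. Section III derives a cooling equation and proves the three results. Section IV compares them with the Lamb-Dicke theory and with ordinary laser cooling, and Section V concludes.

## II. Theoretical model

From now on $\hbar=\nu=1$ and $\zeta=\delta-i\kappa/2$. Constants $C$ may depend on $g,\kappa,\delta$ and $\eta_0$, but not on $\eta\le\eta_0$.

### A. Master equation

Let $b$ and $c$ annihilate phonons and photons, and put $M=b^\dagger b$, $N=c^\dagger c$, $\mathcal N=1+N$ and $X=b+b^\dagger$. After the elimination of the electronic states, and before any expansion in $\eta$, the Hamiltonian of Ref. [7] is
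$$
H=M+\delta N+V,\qquad V=g(Dc+D^\dagger c^\dagger),\qquad D=e^{-i\eta X}.
$$
Expectation values obey $d\langle A\rangle/dt=\langle\mathcal LA\rangle$ with
$$
\mathcal LA=i[H,A]+\kappa\big(c^\dagger Ac-\tfrac12NA-\tfrac12AN\big). \tag{6}
$$
Since $V$ is linear in $c,c^\dagger$ and $D^\dagger bD=b-i\eta$, we have $\mathcal L(1+M+N)^p\le C_p(1+M+N)^p$. By the standard criteria of Ref. [16], this inequality implies that the evolution $\mathcal T_t$ preserves the trace and that moments grow at most exponentially. Regular states thus stay regular, and Eq. (6) applies to polynomially bounded $A$. States are regular unless stated otherwise.

For a phonon operator $A$, write
$$
\mathcal VA=i[V,A]=ig[D,A]\,c+ig[D^\dagger,A]\,c^\dagger .
$$
Direct calculation gives
$$
\mathcal L(Ac^k)=\big(i[M,A]-ik\zeta A+\mathcal VA\big)c^k-ikgAD^\dagger c^{k-1}. \tag{7}
$$
With $\|A\|_t^2=\langle A^\dagger A\rangle_t$, we also have
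$$
\tfrac{d}{dt}\|c^k\|_t^2\le-k\kappa\|c^k\|_t^2+2k|g|\,\|c^k\|_t\|c^{k-1}\|_t .
$$
By induction on $k$, all moments of $N$ are bounded uniformly in $t$ and $\eta$, in terms of the initial photon moments only. Moreover,
$$
\limsup_{t\to\infty}\|c^k\|_t\le(2|g|/\kappa)^k. \tag{8}
$$

### B. Orders of magnitude of phonon operators

We identify a function of $m\ge0$ with the same function of $M$, and put $u=1+m$. A *weight* is a positive function with $|w^{(j)}|\le C_jw\,u^{-j}$ for all $j$. Products and real powers of weights are weights. Examples are $u$ and
$$
Z=1+\eta\sqrt u,\qquad \epsilon=\eta\sqrt u/Z .
$$

Let $\Pi_i$ project onto $2^i\le u<2^{i+1}$. We write $A=\mathcal O(w)$ if, for every $p$,
$$
\|\Pi_iA\Pi_j\|\le C_p\,2^{-p|i-j|}\,w(2^j).
$$
This property is preserved by adjoints and by the free evolution $A(s)=e^{iMs}Ae^{-iMs}$. Summing geometric series shows that $\mathcal O(v)\mathcal O(w)=\mathcal O(vw)$ and that $\mathcal O(1)$ operators are bounded. For $A=\mathcal O(v_1v_2)$ and cavity operators $B_1,B_2$, it follows that
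$$
|\langle B_1^\dagger AB_2\rangle_t|\le C\|v_1B_1\|_t\|v_2B_2\|_t. \tag{9}
$$

A function $F$ is *of type $w$* if $|F^{(j)}|\le C_jw\,u^{1-j}$ for $j\ge1$. For such $F$,
$$
\begin{aligned}
[A,M]=\mathcal O(v)\ &\Rightarrow\ [A,F]=\mathcal O(vw),\\
[[A,M],M]=\mathcal O(v)\ &\Rightarrow\ [A,F]-F'[A,M]=\mathcal O(vw/u).
\end{aligned} \tag{10}
$$
To prove this, note that the matrix elements on the right are those on the left multiplied by a divided difference $h(m',m)$, namely $F[m',m]$ or $F[m',m',m]$. On the block $(i,j)$, $h$ is a superposition of products of step functions of $m'$ and of $m$, with total coefficient at most
$$
\sup|h|+2^i\sup|\partial_1h|+2^j\sup|\partial_2h|+2^{i+j}\sup|\partial_1\partial_2h| .
$$
Step functions act as projectors. The displayed sum is at most $C2^{C|i-j|}$ times $w(2^j)$ or $2^{-j}w(2^j)$, respectively, which gives Eq. (10).

### C. Time averages of the displacement operator

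Let $D^\pm$ stand for $D$ or $D^\dagger$. A *single* or *double average* is an operator
$$
I_1=\int_0^{2\pi}\!f(s)D^\pm(s)\,ds,\qquad I_2=\int_0^{2\pi}\!\!\int_0^{2\pi}\!f(s,s')D^\pm(s)D^\pm(s')\,ds\,ds',
$$
with independent signs. Here $f$ is bounded and has uniformly bounded variation in each variable. We claim that
$$
I_1=\mathcal O(Z^{-1/2}),\qquad I_2=\mathcal O(Z^{-3/4}), \tag{11}
$$
$$
[D^\pm,I_1]=\mathcal O(\eta^2Z^{-1/2}),\qquad [D^\pm,I_2]=\mathcal O(\eta^2Z^{-3/4}), \tag{12}
$$
$$
D-1=\mathcal O(\epsilon),\qquad [D,M]=\mathcal O(\eta\sqrt u). \tag{13}
$$

Represent operators by coherent states, $A=\pi^{-1}\int\sigma(\alpha)|\alpha\rangle\langle\alpha|\,d^2\alpha$. If $\sigma=v(|\alpha|^2)$ for a weight $v$, then $A$ is diagonal, with entries $\int_0^\infty v(x)x^me^{-x}dx/m!\le Cv(m)$. Suppose next that $|\sigma|\le w(|\alpha|^2)$. Split $w=u^p\cdot wu^{-p}$ and apply the Cauchy-Schwarz inequality to the $\alpha$ integral. This gives $\|\Pi_iA\Pi_j\|\le C_p2^{p(i-j)}w(2^j)$ for every real $p$, so $A=\mathcal O(w)$.

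For $\alpha=|\alpha|e^{i\varphi}$ and $y=2\eta|\alpha|$, the symbol of $D(s)$ is $e^{\eta^2/2}e^{-iy\cos(s-\varphi)}$. This proves the first part of Eq. (13). The second follows from $D^\dagger bD=b-i\eta$.

The symbol of $I_1$ is $O(y^{-1/2})$ by van der Corput's lemma [17]. The symbol of $D^\pm(s)D^\pm(s')$ is the product of the two symbols times a smooth function of $s-s'$, with derivatives bounded for $\eta\le\eta_0$. For $y\ge1$, split the double integral into two parts.

- Where $|\sin(s-\varphi)|<y^{-1/4}$, the $s'$ integral is $O(y^{-1/2})$ and the range of $s$ has length $O(y^{-1/4})$.
- Elsewhere, the $s$ derivative of the phase is piecewise monotonic and has modulus at least $y^{3/4}$, so we integrate by parts in $s$.

Both parts are $O(y^{-3/4})$, which proves Eq. (11). Finally, $D$ and $D^\pm(s)$ commute up to a phase $e^{\pm2i\eta^2\sin s}$. Hence $[D^\pm,I_k]=\eta^2\tilde I_kD^\pm$ with $\tilde I_k$ of the same kind as $I_k$, which proves Eq. (12).

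We need three particular averages:
$$
R=i\!\int_0^\infty\! e^{-i\zeta s}D(s)\,ds,\quad S=i\!\int_0^\infty\! e^{-i\zeta s}D^\dagger(-s)\,ds,\quad T=2i\!\int_0^\infty\! e^{-2i\zeta s}(SD^\dagger)(-s)\,ds .
$$
By periodicity, $R$ and $S$ are single averages and $T$ is a double average. They solve
$$
[R,M]+\zeta R=D,\qquad [M,S]+\zeta S=D^\dagger,\qquad [M,T]+2\zeta T=2SD^\dagger. \tag{14}
$$

### D. Sideband weights

Let $p_m(k)=|\langle m|D|m+k\rangle|^2$ and $z=\eta\sqrt{4m+2}$. We show that
$$
\sum_k\frac{p_m(k)}{\zeta+k}=\sum_k\frac{J_k(z)^2}{\zeta+k}+O(\eta^2Z^{-3/2}). \tag{15}
$$
Write $(\zeta+k)^{-1}=i(1-e^{-2\pi i\zeta})^{-1}\int_0^{2\pi}e^{-i(\zeta+k)s}ds$. With $x=4\eta^2\sin^2(s/2)$ and the Laguerre polynomial $L_m$,
$$
\sum_kp_m(k)e^{-iks}=\langle m|D(s)D^\dagger|m\rangle=e^{-i\eta^2\sin s}e^{-x/2}L_m(x),
$$
while $\sum_kJ_k(z)^2e^{-iks}=J_0(2z\sin\frac s2)$.

Hilb's formula [18] gives, for $x$ in a bounded interval,
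$$
\big|e^{-x/2}L_m(x)-J_0\big(\sqrt{(4m+2)x}\big)\big|\le Cx^{5/4}u^{-3/4}.
$$
This error is $O(\eta^2Z^{-3/2})$. The remaining phase differs from one by $\eta^2\sin s$ times a smooth function. The primitive of $\sin s\,J_0(2z\sin\frac s2)$ is $2z^{-1}\sin\frac s2\,J_1(2z\sin\frac s2)=O(Z^{-3/2})$. One integration by parts therefore proves Eq. (15).

Since $kW_k=-2g^2\,{\rm Im}[\zeta/(\zeta+k)]$, Eq. (15) implies
$$
\sum_kkW_k\,p_m(k)=-\Lambda(z)+O(\eta^2Z^{-3/2}). \tag{16}
$$
The sum rule $\sum_kJ_k^2/(\zeta+k)=\pi J_\zeta J_{-\zeta}/\sin\pi\zeta$ [19] and the large-$z$ form of the Bessel functions yield
$$
\Lambda(z)=2g^2\,{\rm Im}\frac{\pi\zeta J_\zeta(z)J_{-\zeta}(z)}{\sin\pi\zeta}
=\frac{2g^2}{z}\,{\rm Im}\frac{\zeta(\cos\pi\zeta+\sin2z)}{\sin\pi\zeta}+O(z^{-2}). \tag{17}
$$
Setting $\sin2z=\mp1$ shows that $z\Lambda$ oscillates asymptotically between the numbers $a_\pm$ of Eq. (5). For $\delta\ne0$, both have the sign of $\delta$, because $2|\delta|\sinh(\pi\kappa/2)>\pi\kappa|\delta|\ge\kappa|\sin\pi\delta|$.

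Each coefficient $W_{-k}-W_k$ in Eq. (3) also has the sign of $\delta$. For $z>0$ the $J_k(z)$ with $k\ge1$ do not all vanish, and $\Lambda\sim(W_{-1}-W_1)z^2/4$ as $z\to0$. Hence
$$
{\rm sgn}(\delta)\,\Lambda\ge C^{-1}\eta^2u\,Z^{-3}. \tag{18}
$$

### E. Elimination of the cavity field

The next estimate says that a hot particle leaves the cavity almost empty. For any weight $v$ and $k=1,2$,
$$
\int_0^\tau\|vc^k\|_t^2\,dt\le C\int_0^\tau\langle v^2Z^{-(k+1)/2}\mathcal N^3\rangle_t\,dt+C\langle v^2\mathcal N^2\rangle_0. \tag{19}
$$

Define $d_1=c+gS$ and $d_2=c^2+2gSc+g^2T$. Equations (7) and (14) give $\mathcal L(vd_k)=-ik\zeta\,vd_k+B_k$, where
$$
B_1=(\mathcal Vv)d_1+gv\,\mathcal VS,\qquad B_2=(\mathcal Vv)d_2+2gv(\mathcal VS)c+g^2v\,\mathcal VT .
$$
For any $A$,
$$
\mathcal L(A^\dagger A)=(\mathcal LA)^\dagger A+A^\dagger\mathcal LA+\kappa[c,A]^\dagger[c,A].
$$
The last term vanishes for $A=vd_k$, so
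$$
\tfrac{d}{dt}\|vd_k\|_t^2\le-\tfrac\kappa2\|vd_k\|_t^2+\tfrac2\kappa\|B_k\|_t^2. \tag{20}
$$

By Eqs. (10) and (13), $[D^\pm,v]=\mathcal O(\eta v/\sqrt u)=\mathcal O(v/Z)$. Equations (11) and (12) then bound both $\|B_1\|_t^2$ and $\|v(d_1-c)\|_t^2$ by $C\langle v^2Z^{-1}\mathcal N^2\rangle_t$. Integrating Eq. (20) proves the case $k=1$.

Similarly, $\|B_2\|_t^2$ and $\|v(d_2-c^2)\|_t^2$ are at most $C\langle v^2(Z^{-3/2}\mathcal N^3+Z^{-1}N^2)\rangle_t$. Now use $2Z^{-1}N^2\le Z^{-1/2}N+Z^{-3/2}N^3$, and apply the case $k=1$ with the weight $vZ^{-1/4}$. This proves the case $k=2$.

## III. Analysis of the cooling process

### A. Cooling equation

Let $L\ge1$, $Z_L=1+\eta\sqrt L$ and $F(m,t)=f(u/L,t/\tau)$. Here $f$ is real and smooth, and $\partial_1f$ has compact support in $(0,\infty)\times[0,1]$. We show that, for every $q\ge0$,
$$
\Big|\langle F\rangle_\tau-\langle F\rangle_0-\int_0^\tau\langle\partial_tF-\Lambda F'\rangle_t\,dt\Big|
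\le C\,\frac{\eta^2\tau Z_L^{-5/4}+Z_L^{1/4}}{L^{1+q}}\,\sup_{t\le\tau}\langle u^q\mathcal N^3\rangle_t. \tag{21}
$$
The prime denotes $\partial_m$. The constant depends on $q$, on the support and on bounds for the derivatives of $f$, but not on $L$ or $\tau$. Equation (21) is the cooling equation $\dot m=-\Lambda$ with an error bound. Its proof uses the method of perturbed test functions [20].

*Corrected observable.* Both $F$ and $\tau\partial_tF$ are of type
$$
w=L^{-1}(u/L)^{q+1}(1+u/L)^{-q-2}.
$$
At fixed $t$, define
$$
K=[R,F],\qquad Q=-ig^2KD^\dagger+{\rm H.c.},\qquad G=\int_0^{2\pi}\frac{\pi-s}{2\pi}\,Q(s)\,ds,
$$
and $Y=g(Kc+{\rm H.c.})+G$. Equation (14) gives $[K,M]+\zeta K=[D,F]$. Integration by parts gives $i[M,G]=\bar Q-Q$, where $\bar Q$ is the diagonal part of $Q$. With Eq. (7) we obtain the exact identity
$$
\mathcal L(F+Y)=\bar Q+g\big[(\mathcal VK)c+{\rm H.c.}\big]+\mathcal VG. \tag{22}
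$$

*Main term.* Since $\langle m|R|m+k\rangle=\langle m|D|m+k\rangle/(\zeta+k)$,
$$
\bar Q(m)=\sum_kW_k\,p_m(k)\,[F(m+k)-F(m)]. \tag{23}
$$
Expand $F(m+k)$ to first order in $k$. The numbers $k^2W_k$ are bounded. Also, Eq. (13) gives, for every real $p$,
$$
\sum_{k\ne0}p_m(k)(1+m+k)^{p}\le\big\|u^{p/2}(D^\dagger-1)|m\rangle\big\|^2\le C\epsilon^2u^p .
$$
The Taylor remainder thus contributes $O(\epsilon^2w/u)=O(\eta^2wZ^{-2})$. By Eq. (16),
$$
\bar Q=-\Lambda F'+O(\eta^2wZ^{-3/2}).
$$

*Commutators.* The operator
$$
K_0=[R,M]=D-\zeta R=i\zeta\int_0^\infty e^{-i\zeta s}[D-D(s)]\,ds
$$
is $\mathcal O(\epsilon)$, and $[K_0,M]=[D,M]-\zeta K_0=\mathcal O(\eta\sqrt u)$. Equation (10) therefore gives
$$
K=F'K_0+E,\qquad G=\big(-ig^2F'G_0+{\rm H.c.}\big)+\tilde E,
$$
with $E,\tilde E=\mathcal O(\eta w/\sqrt u)$ and
$$
G_0=\int_0^{2\pi}\frac{\pi-s}{2\pi}\,(K_0D^\dagger)(s)\,ds=\mathcal O(\epsilon).
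$$
The constant in $K_0D^\dagger=1-\zeta RD^\dagger$ drops out of this integral, so $G_0$ is a double average.

The commutators of $D^\pm-1=\mathcal O(\epsilon)$ with $E$ and $\tilde E$ are $\mathcal O(\eta^2w/Z)$. So are $[D^\pm,F']K_0$ and $[D^\pm,F']G_0$, by Eqs. (10) and (13). Equation (12) covers the remaining terms. Hence
$$
[D^\pm,K]=\mathcal O(\eta^2wZ^{-1/2}),\qquad [D^\pm,G]=\mathcal O(\eta^2wZ^{-3/4}).
$$

*Error terms.* By Eq. (9), the expectation value of the last two terms in Eq. (22) is bounded in modulus by
$$
C\eta^2\Big(\langle wZ^{-5/4}\rangle_t+\|w^{1/2}Z^{1/8}c^2\|_t^2+\|w^{1/2}Z^{-1/8}c\|_t^2\Big).
$$
We integrate this with Eq. (19). In addition, $|\langle Y\rangle|$ and $\tau|\langle\partial_tY\rangle|$ are at most $C\langle w\mathcal N\rangle$. The left side of Eq. (21) is therefore at most
$$
C\eta^2\int_0^\tau\langle wZ^{-5/4}\mathcal N^3\rangle_t\,dt+C\sup_{t\le\tau}\langle wZ^{1/4}\mathcal N^2\rangle_t .
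$$
The ratio $Z/Z_L$ lies between $1$ and $\sqrt{u/L}$. Thus $wZ^{p}\le L^{-1}Z_L^{p}(u/L)^q$ for $p=-\frac54$ and $p=\frac14$, and Eq. (21) follows.

### B. Bounds on the phonon distribution

Fix a smooth nondecreasing function $h$ which is $0$ below $1$ and $1$ above $2$. Put $x(L,t)=\langle h(u/L)\rangle_t$ and $\tau_L=\beta Z_L^3/\eta^2$, with a constant $\beta$.

Consider $F=h(u/\ell(t))$, where $\ell$ is linear, takes values in $[L,2L]$, and has $|\dot\ell|\le L/\tau_L$. Then $|\partial_tF|\le2LF'/\tau_L$. For sufficiently large $\beta$, Eq. (18) shows that $\partial_tF-\Lambda F'$ has the sign of $-\delta$ or vanishes. On time intervals of length at most $\tau_L$, the error in Eq. (21) is at most
$$
e_L=CL^{-q-1/8}\sup_t\langle u^q\mathcal N^3\rangle_t,
$$
because $Z_L^{7/4}\le CL^{7/8}$.

Let $\delta>0$. If $t\ge\tau_L$, letting $\ell$ decrease from $2L$ to $L$ gives $x(L,t)\le x(2L,t-\tau_L)+e_L$. If $t<\tau_L$, the choice $\ell=L$ gives $x(L,t)\le x(L,0)+e_L$. Iteration reaches time zero after finitely many steps, and the errors form a geometric series. Hence
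$$
\sup_tx(L,t)\le x(L,0)+CL^{-q-1/8}\sup_t\langle u^q\mathcal N^3\rangle_t. \tag{24}
$$

For a regular initial state, $x(L,0)$ decays faster than any power of $L$. If $\langle u^q\mathcal N^3\rangle_t$ is bounded, Eq. (24) therefore bounds $\langle u^{q+1/10}\rangle_t$. Hölder's inequality and the photon bounds then control $\langle u^{q+1/16}\mathcal N^3\rangle_t$. Induction from $q=0$ gives
$$
\sup_{\eta\le\eta_0}\ \sup_{t\ge0}\ \langle M^p\rangle_t<\infty\qquad\text{for all }p. \tag{25}
$$

Let $\delta<0$, and start with $m_0$ phonons and an empty cavity. Taking $q=0$ and increasing $\ell$ gives $x(2L,t+\tau_L)\ge x(L,t)-CL^{-1/8}$, with $C$ independent of $m_0$. Iterate from $L_0=m_0/2$. For sufficiently large $m_0$, there are then times $t_j$ with
$$
x(2^jL_0,t_j)\ge\tfrac12\qquad\text{for all }j. \tag{26}
$$

### C. Stationary state

Let $\mathcal D$ be the space of vectors with $\|x^N\psi\|<\infty$ for all $x>1$. For $0\ne\psi\in\mathcal D$, let $\mathcal S_t$ be the support of $\mathcal T_t(|\psi\rangle\langle\psi|)$. We first show that, for every phonon vector $\chi$,
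$$
{\rm dist}\big(\chi\otimes|0\rangle,\ \mathcal S_{2\pi j}\big)\to0\qquad(j\to\infty). \tag{27}
$$

Work in the frame rotating with $M$, which agrees with the original frame at $t=2\pi j$. The no-jump propagator $U$ has the generator
$$
\mathcal G(s)=-i\zeta N-ig\,[D(s)c+D^\dagger(s)c^\dagger].
$$
Its Dyson series in $g$ converges on $\mathcal D$, since the $n$th term is at most $C^n/\sqrt{n!}$ in each of the defining norms. By the quantum jump expansion and continuity, $\mathcal S_t$ contains
$$
U(t,t_n)\,c\,U(t_n,t_{n-1})\cdots c\,U(t_1,0)\,\psi,\qquad0\le t_1\le\dots\le t_n\le t .
$$
Differentiation in $t_i$ replaces the corresponding $c$ by $[c,\mathcal G(t_i)]=-i\zeta c-igD^\dagger(t_i)$. So any of the factors $c$ may be replaced by $D^\dagger(t_i)$. By continuity, this includes coinciding times.

Now insert $l$ additional factors $D^\dagger$ at both ends of every half period. As $D^\dagger(s+\pi)=D(s)$, this conjugates the evolution within that half period and multiplies each $D^\pm(s)$ by a phase $e^{\pm2il\eta^2\sin s}$. For factors inserted at fixed times, these phases can be divided out. As $l\to\infty$, every Dyson term containing $g$ vanishes by the Riemann-Lebesgue lemma, and the series is dominated uniformly in $l$. Hence
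$$
D^\dagger(t_n)\cdots D^\dagger(t_1)\,e^{-i\zeta Nt}c^k\psi\in\mathcal S_t .
$$

Every complex number is a finite sum of numbers of modulus $\eta$. The products above therefore include all displacement operators, up to phases. Their span is strongly dense in the bounded phonon operators, so $\mathcal S_t$ contains $|\chi\rangle\langle m|\,e^{-i\zeta Nt}c^k\psi$. Choose $m,k$ with $\langle m,k|\psi\rangle\ne0$. As $t\to\infty$, this vector tends to a nonzero multiple of $\chi\otimes|0\rangle$, which proves Eq. (27).

Every long-time limit point $\rho$ of a regular solution satisfies $\langle c^{\dagger k}c^k\rangle\le(2g/\kappa)^{2k}$, by Eq. (8). So does every stationary state, since it can be approximated by regular states and $\mathcal T_t$ contracts the trace norm. Then $\langle x^N\rangle=\sum_k(x-1)^k\langle c^{\dagger k}c^k\rangle/k!$ is finite for all $x$, and the range of $\rho$ lies in $\mathcal D$.

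Let $\delta>0$. By Eq. (25), a regular solution $\rho(t)$ and its time averages have bounded $\langle M+N\rangle$. They are thus precompact in trace norm, and a limit point of the averages is a stationary state $\rho^{\rm ss}$.

Let $\rho_\infty$ be a limit point of any regular solution, and put $\sigma=\rho_\infty-\rho^{\rm ss}$. Since $\|\rho(t)-\rho^{\rm ss}\|_1$ is nonincreasing, $\|\mathcal T_t\sigma\|_1=\|\sigma\|_1$ for all $t$. The positive and negative parts of $\sigma$ must then evolve into operators with orthogonal supports. If $\sigma\neq0$, each part has an eigenvector in $\mathcal D$. By Eq. (27), both supports come arbitrarily close to the vacuum, which is impossible.

Hence $\rho(t)\to\rho^{\rm ss}$. Density and contraction extend this to all initial states, which also proves uniqueness. Equation (25) gives the convergence of the moments and bounds those of $\rho^{\rm ss}$ uniformly in $\eta\le\eta_0$.

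Finally, let $\delta<0$ and suppose that $\rho$ is stationary. By Eq. (27), its support contains every $|m_0,0\rangle$. This pure state is then a trace-norm limit of states bounded by multiples of $\rho$. Its phonon distribution must therefore have tails which are small uniformly in time, contradicting Eq. (26). This completes the proof of Result 1.

### D. Stationary state phonon number

Let $\delta>0$. We first remove the mean cavity field and the mean radiation force by introducing the modes $b-\eta\kappa n_0$ and $e^{-2i\eta^2\kappa n_0}c+g/\zeta$. In this subsection, all operators refer to these new modes. The physical phonon number becomes
$$
M+\eta\kappa n_0X+\eta^2\kappa^2n_0^2. \tag{28}
$$
Equation (6) keeps its form, with $H=M+\delta N+H'$ and
$$
H'=g\big[(D-1)c+{\rm H.c.}\big]+n_0\big[2\delta(1-\cos\eta X)+\kappa(\eta X-\sin\eta X)\big].
$$

Write $\mathcal L=\mathcal L_0+\mathcal L'$ with $\mathcal L'=i[H',\cdot\,]$. Normally ordered monomials are eigenvectors of $\mathcal L_0$, and its kernel consists of the polynomials in $M$. Let $\mathcal P$ be the corresponding projection and $\mathcal R=-\mathcal L_0^{-1}(1-\mathcal P)$. For any polynomial $A$,
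$$
A+\mathcal L\mathcal RA=\mathcal PA+\mathcal L'\mathcal RA. \tag{29}
$$
We iterate this identity finitely often, expanding $H'$ in $\eta$ at each step. Each remainder is bounded by its nominal power of $\eta$ times phonon and photon moments. By Eq. (25), these bounds hold uniformly in time and in the stationary state.

For $A=\mathcal LF$ with a polynomial $F(M)$, the iteration gives $\mathcal L(F+Y)=\sum_n\mathcal P(\mathcal L'\mathcal R)^n\mathcal L'F$ to any order, with a polynomial $Y=O(\eta)$.

The generator is invariant under $(\eta,b)\to(-\eta,-b)$ and under $(g,c)\to(-g,-c)$. Each factor $g$ in $H'$ comes with at least one factor $\eta$. The sum thus contains only terms $\eta^ig^j$ with even $i\ge j\ge2$.

The terms with $j=2$ add up to Eq. (23). Indeed, the commutator of $F$ with a function of $X$ has no diagonal part, and replacing $D$ by $D-1$ leaves $K$ and $\bar Q$ unchanged. Therefore
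$$
\tfrac{d}{dt}\langle F+Y\rangle=\Big\langle\sum_kW_k\,p_M(k)\,[F(M+k)-F(M)]\Big\rangle+\eta^4g^4\langle\mathcal BF\rangle+O(\eta^6). \tag{30}
$$
The linear map $\mathcal B$ involves only the terms of $H'$ with equal powers of $\eta$ and $g$, namely
$$
H_2=i\eta gX(c^\dagger-c)+\eta^2n_0\delta X^2 .
$$
As $H_2$ is quadratic, $\mathcal BM$ is an affine function of $M$. Up to order $\eta^4$, the weights which contribute to Eq. (30) are
$$
\begin{aligned}
p_m(1)&=\eta^2(m+1)-\eta^4(m+1)^2,& p_m(2)&=\tfrac14\eta^4(m+1)(m+2),\\
p_m(-1)&=\eta^2m-\eta^4m^2,& p_m(-2)&=\tfrac14\eta^4m(m-1).
\end{aligned}
$$

Take $F=M$ and use $W_1(m_{\rm LD}+1)=W_{-1}m_{\rm LD}$. Equation (30) gives
$$
\tfrac{d}{dt}\langle M+Y\rangle=-\gamma\big(\langle M+Y\rangle-m_{\rm LD}\big)+O(\eta^3).
$$
Since $\gamma\propto\eta^2$, integration and Eq. (28) prove Eq. (1).

In the stationary state, Eq. (30) with $F=M$ and $F=M^2$ yields
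$$
\langle M\rangle=m_{\rm LD}+O(\eta^2),\qquad\langle M^2\rangle=2m_{\rm LD}^2+m_{\rm LD}+O(\eta^2).
$$
We substitute these values into the $\eta^4$ terms of the equation for $F=M$. The contributions with $k=\pm1$ cancel, leaving
$$
\gamma\big(\langle M\rangle-m_{\rm LD}\big)=\eta^4\big[W_2(m_{\rm LD}+1)^2-W_{-2}m_{\rm LD}^2+g^4(\mathcal BM)(m_{\rm LD})\big]+O(\eta^6). \tag{31}
$$

The last term can be read off from the auxiliary model with $H_2$ in place of $H'$. Put $P=i(b^\dagger-b)$, $X_c=c+c^\dagger$, $P_c=i(c^\dagger-c)$, $\lambda=\eta g$ and $\xi=\eta^2n_0$. In that model,
$$
\begin{aligned}
\mathcal LX&=P,&\mathcal LP&=-(1+4\delta\xi)X-2\lambda P_c,\\
\mathcal LX_c&=\delta P_c+2\lambda X-\tfrac\kappa2X_c,&\mathcal LP_c&=-\delta X_c-\tfrac\kappa2P_c .
\end{aligned}
$$
Symmetrised products follow the product rule, with an additional constant $\kappa$ for $X_c^2$ and $P_c^2$. Using $\lambda^2=\xi r_0$, substitution verifies that the following symmetrised moments are stationary:
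$$
\begin{gathered}
\langle X^2\rangle=\frac{1+r_0}{2\delta},\qquad\langle P^2\rangle=\langle X^2\rangle+2\xi,\qquad\langle XP\rangle=\langle PP_c\rangle=0,\\
\langle XP_c\rangle=-\lambda,\qquad\langle XX_c\rangle=\frac{\kappa\lambda}{2\delta},\qquad\langle PX_c\rangle=-\frac\lambda\delta,\\
\langle X_c^2\rangle=1+\frac{\kappa^2\xi}{2\delta},\qquad\langle P_c^2\rangle=1+2\delta\xi,\qquad\langle X_cP_c\rangle=-\kappa\xi .
\end{gathered}
$$
They give $\langle M\rangle=m_{\rm LD}+\xi/2$. For the auxiliary model, the iteration of Eq. (29) involves only these moments and yields Eq. (31) without the $W_{\pm2}$ terms. Hence $\eta^4g^4(\mathcal BM)(m_{\rm LD})=\gamma\eta^2n_0/2$, which accounts for the second term of Eq. (2).

The $W_{\pm2}$ terms give the first term of Eq. (2). This follows from $m_{\rm LD}=r_{-1}/4\delta$, $m_{\rm LD}+1=r_1/4\delta$ and
$$
r_1^2r_{-2}-r_{-1}^2r_2=2\delta\,(12+3\kappa^2-4\delta^2).
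$$

It remains to evaluate Eq. (28). Iterating Eq. (29) for $A=X$ gives polynomials in $M$ whose coefficients are odd in $\eta$ and even in $g$. The term of first order in $\eta$ is linear in $g$ and so vanishes. Thus $\langle X\rangle=O(\eta^3)$ in the stationary state, and Eq. (28) adds $\eta^2\kappa^2n_0^2+O(\eta^4)$. This proves Result 2.

### E. Cooling dynamics of a hot particle

Both parts of Result 3 follow from Eq. (21) with $q=0$. The photon moments are bounded independently of $m_0$.

For part (a), let $\phi_\theta$ be the flow of $dz/d\theta=-2\Lambda/z$ on $(0,\infty)$. Take $L=\eta^{-2}$, $\tau=\theta/\eta^2$ and $F=h(\phi_{\theta-\eta^2t}(z))$, with $h$ smooth and compactly supported in $(0,\infty)$. Then $\partial_tF=\Lambda F'$, so
$$
\langle h(z)\rangle_\tau=h\big(\phi_\theta(z_0)\big)+O(\eta^2),
$$
where $z_0$ is the initial value. This gives the stated convergence.

For part (b), take $L=1+m_0$, $\tau=\theta m_0^{3/2}$ and
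$$
F=h\Big(\frac{u^{3/2}+3at/4\eta}{L^{3/2}}\Big),\qquad\partial_tF-\Lambda F'=\frac{3h'}{4\eta L^{3/2}}\big(a-2\eta\sqrt u\,\Lambda\big).
$$
Here $h$ increases from $0$ to $1$ within $[1,1+\varepsilon]$ or within $[1-\varepsilon,1]$. We require $3a\theta/4\eta<1-\varepsilon$, so that $F'$ is supported where $u$ is comparable to $L$. The error in Eq. (21) is $O(L^{-1/8})$.

With the first choice of $h$ and $0\le a<a_<$, Eq. (17) gives $\langle F\rangle_\tau\to0$. With the second choice and $a>a_>$, it gives $\langle F\rangle_\tau\to1$. Letting $\varepsilon\to0$ and optimising $a$ proves Eq. (4), whose lower bound is trivial when $3a_>\theta/4\eta\ge1$.

## IV. Comparison with other descriptions

### A. Comparison with the Lamb-Dicke approximation

The linearised model of Ref. [7] can be solved for any $\eta g$. Its stationary phonon number has a pole at $4\eta^2g^2\delta=r_0$. Result 1 shows that this divergence is an artefact of the linearisation.

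Expanding that solution gives the $\eta^2$ coefficient $g^2/2+\kappa^2n_0^2$, which its authors cautioned against using. By Eq. (2), the radiation pressure term $\kappa^2n_0^2$ is correct. The term $g^2/2$ must be replaced by $n_0/2$, and the contribution of the second sidebands is missing. The latter is independent of the laser intensity.

Restoring $\nu$, the two confinement regimes give
$$
m_1\simeq\frac{\kappa^2}{36\nu^2}+\frac{g^2}{2\nu^2}+\frac{\kappa^2g^4}{\nu^6}\qquad(\delta=\nu\gg\kappa),
$$
$$
m_1\simeq\frac14+\frac{g^2}{\kappa^2}+\frac{4g^4}{\kappa^2\nu^2}\qquad(\delta=\kappa/2\gg\nu).
$$
The correction becomes large for weak confinement and strong coupling, the regime singled out in Ref. [8]. At the detuning $\delta=\frac12\sqrt{\kappa^2+4\nu^2}$ which minimises $m_{\rm LD}$, all three terms of Eq. (2) are positive.

The cooling time changes qualitatively. The Lamb-Dicke theory predicts growth as $\ln m_0$, whereas Eq. (4) gives $m_0^{3/2}$ at any fixed coupling strength. For $\kappa\gg\nu$, the constants $a_\pm$ agree up to exponentially small terms. The time needed to lose almost all the energy is then $2\eta\nu^2m_0^{3/2}/3g^2\delta$.

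For $\delta=\nu\gg\kappa$, one finds $a_+\simeq8g^2/\pi\kappa$ and $a_-\simeq\pi g^2\kappa/2\nu^2$. The small value reflects the bottlenecks at the zeros of the first sideband [12]. They slow the cooling, but by Result 1 they never stop it.

### B. Comparison with ordinary laser cooling

In ordinary laser cooling, each spontaneous emission adds on average $\alpha\eta^2$ phonons, where $\alpha>0$ is the second moment of the emission direction along the motion. In the usual weak-driving rate equations [9], the mean phonon number starting from level $m$ changes at the rate
$$
\sum_kW_k\,p_m(k)\,(k+\alpha\eta^2).
$$
Here $\kappa$ now denotes the atomic linewidth and $2g$ the Rabi frequency.

By Eq. (15), the effect at large $m$ is to replace the factor $2\delta$ in Eq. (5) by $2(\delta-\alpha\eta^2\nu)$. For $0<\delta\le\alpha\eta^2\nu/2$, both constants become negative, and every sufficiently high level is heated. This is the familiar recoil threshold.

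Result 1 shows that cavity cooling in the present geometry has no such threshold, at any intensity. The equivalence of the two methods proposed in Ref. [7] thus does not extend to hot particles. On the side of ordinary laser cooling, this comparison rests on the weak-driving rate equations.

## V. Conclusions

We have answered the question left open in Ref. [7]. For red detuning, the higher orders in $\eta$ cause neither a runaway nor a second stationary state, whatever the coupling strength. The Lamb-Dicke cooling curve is accurate for all times as $\eta\to0$, and Eq. (2) gives the first correction to its final value. Hot particles instead follow the nonlinear cooling law $\dot m=-\Lambda$.

These statements concern the effective master equation (6), which assumes a harmonic trap and neglects emission into free space. The constants in the error terms depend on $g$, $\kappa$, $\delta$ and $\nu$, and we have not evaluated them. The borderline case $\delta=0$ is not covered.
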